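\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\I{\mathbb{I}}
\def\dd{\mathrm{d}}

\title{Uniqueness for the Early Exercise Equations of the American Put in an Exponential L\'evy Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an exponential L\'evy model, the price and the exercise boundary of the American put satisfy a system of non-linear integral equations. We decide when this system determines them. For the Black--Scholes model the question was raised by Myneni (1992) and answered by Peskir (2005). We show that, among continuous curves of locally bounded variation, the solution is unique if and only if the L\'evy process has infinite variation and creeps upwards. When there is a Gaussian component, uniqueness holds among all continuous curves, whatever the L\'evy measure. No sign condition is imposed on the candidate price. When the criterion fails there are infinitely many solutions. For example, in the normal inverse Gaussian model and in the CGMY models of infinite variation, every continuous non-decreasing curve below the strike gives a solution. The proof rests on a decomposition of the path at its last zero relative to the candidate curve.
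\end{abstract}

\section{Introduction}

Integral equations are one of the main tools for describing and computing optimal stopping boundaries with a finite horizon. The best known example comes from the American put. In the Black--Scholes model, Kim (1990), Jacka (1991) and Carr et al.\ (1992) wrote its price as the European price plus an early exercise premium. Placing the stock on the exercise boundary turns this formula into a non-linear equation for the boundary. Myneni (1992) listed the uniqueness of its solution as an open problem, and Peskir (2005) proved uniqueness among continuous curves. His argument has since been adapted to many problems for diffusions, see Peskir and Shiryaev (2006) and du Toit et al.\ (2008).

When the stock can jump, the premium contains a further term, which accounts for jumps from the exercise region into the continuation region. This term involves the price itself, so the equation becomes a coupled system for the price and the boundary. Such systems were derived for jump diffusions by Pham (1997), Gukhal (2001) and Chiarella and Ziogas (2009), and for general L\'evy processes by Lamberton and Mikou (2013). Uniqueness is known for other formulations. Pham (1997), Yang et al.\ (2006) and Bayraktar (2009) treat classical solutions of the free-boundary problem, with a Gaussian component and a finite L\'evy measure. Karlsen and Wallin (2009) treat viscosity solutions of a semilinear equation. To our knowledge, it has remained open whether the integral equations alone determine the boundary in a L\'evy model.

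Our purpose is to answer this question. The answer depends on how the process leaves the exercise region. If it has infinite variation and can cross a level upwards without jumping, then the system has one solution among curves of locally bounded variation. This extends to all continuous curves for a large class of processes, including all those with a Gaussian component. In every other model the system has infinitely many solutions. This happens in the variance gamma, normal inverse Gaussian and CGMY models.

The closest earlier result, and the starting point of our proof, is due to Baurdoux and Pedraza (2021). They predict the last zero of a spectrally negative L\'evy process before an exponential time, and characterise the value function and the boundary by a system of the same type. Their idea is to regard both as unknowns and to use the compensation formula to cancel the jump term against the value carried by jumps across the candidate curve. Their uniqueness theorem also assumes two inequalities. For the put, these would say that the candidate price dominates the payoff and that the candidate premium is non-negative. We apply their cancellation to all crossings at once, by splitting the path at its last zero relative to the curve. What remains is the gain collected on excursions that begin without a jump. If there are no such excursions, the equations impose nothing on the curve. If they occur in every time interval, we show that the curve is optimal, without assuming either inequality.

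For the last step we use the expected gain of the process reflected at the curve. This function was introduced for diffusions by Kruse and Strack (2019), and is related to the representation theorem of Bank and El Karoui (2004). Creeping through levels was characterised by Millar (1973) and Vigon (2002). Creeping at the first passage over a monotone curve is studied by Chaumont and Pellas (2022). The facts we need about curves concern last passage times and are proved below.

Section \ref{sec:pre} collects the required facts on L\'evy processes, reduces the system to a condition on excursions and states the main result, Theorem \ref{thm:main}. Section \ref{sec:sol} contains its proof. The uniqueness argument is isolated in Theorem \ref{thm:rigid} and proved in Section \ref{sec:proof}. In Section \ref{sec:ex} we apply the result to some standard models.

\section{Prerequisites and Formulation of the Problem}\label{sec:pre}

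General references for this section are Sato (1999) and Kyprianou (2014). Let $X=\{X_t,t\ge0\}$ be a L\'evy process with Gaussian coefficient $\sigma\ge0$, L\'evy measure $\Pi$ and characteristic exponent $\Psi$, so that $\E(e^{i\xi X_t})=e^{-t\Psi(\xi)}$. We write $\overline\Pi(a)=\Pi((a,\infty))$ for $a>0$, and $|B|$ for the Lebesgue measure of a set $B$. If $X$ has finite variation, $\mathsf d$ denotes its drift, so that $X_t-\mathsf dt$ is the sum of the jumps up to time $t$. The letter $C$ stands for a finite constant that may change from line to line.

We assume throughout that $\sigma>0$ or $\Pi(\R)=\infty$. Then $X_t$ has no atoms for $t>0$ (Sato, 1999, Theorem 27.4). The process is said to \emph{creep upwards} if $\P(X_{\tau_a^+}=a,\ \tau_a^+<\infty)>0$ for one, and then for all, $a>0$, where $\tau_a^+=\inf\{t>0:X_t>a\}$. We use the following results (see Kyprianou, 2014, Chapters 6 and 7).

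\begin{itemize}
\item[(F1)] If $X$ has infinite variation, it enters both $(0,\infty)$ and $(-\infty,0)$ immediately (Rogozin, 1968). If it has finite variation and $\mathsf d<0$, it enters $(-\infty,0)$ immediately.
\item[(F2)] (Millar, 1973; Vigon, 2002.) A process of finite variation creeps upwards if and only if $\mathsf d>0$. A process with $\sigma>0$ creeps upwards. A process of infinite variation with $\sigma=0$ creeps upwards if and only if
\begin{equation}\label{eq:vigon}
\int_0^1\frac{x\,\overline\Pi(x)}{\int_0^x\int_u^1\Pi((-\infty,-y))\,\dd y\,\dd u}\,\dd x<\infty .
\end{equation}
In particular, for processes of infinite variation, adding a drift does not affect creeping.
\item[(F3)] (Kesten, 1969.) The set of $x$ such that $\P(X_t=x\text{ for some }t>0)>0$ is either empty or contains a half-line.
\end{itemize}
We also use duality, which says that $\{X_s-X_{(s-u)-},u\le s\}$ has the law of $\{X_u,u\le s\}$, and the compensation formula
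\[
\E\Big(\sum_{q:\Delta X_q\neq0}\Phi_q(\Delta X_q)\Big)=\E\Big(\int_0^\infty\!\int\Phi_q(y)\,\Pi(\dd y)\,\dd q\Big),
\]
valid for predictable $\Phi$ that is non-negative or absolutely integrable.

Fix a maturity $T>0$, a strike $K>0$, an interest rate $r>0$ and a dividend rate $\delta\ge0$. The logarithm of the stock price has the increments of $X$, and $\E(e^{X_t})=e^{(r-\delta)t}$. Doob's inequality, applied to the martingale $e^{X_t/2}/\E(e^{X_t/2})$, shows that
\begin{equation}\label{eq:expmom}
\E\Big(\exp\big(\sup_{t\le T}X_t\big)\Big)<\infty .
\end{equation}
As in Lamberton and Mikou (2013), we exclude processes of finite variation without negative jumps. The American and European put prices are
\[
V(t,x)=\sup_{0\le\tau\le T-t}\E\big(e^{-r\tau}(K-e^{x+X_\tau})^+\big),\qquad
V_e(t,x)=\E\big(e^{-r(T-t)}(K-e^{x+X_{T-t}})^+\big),
\]
where the supremum is over stopping times. Lamberton and Mikou (2008) show that there is a continuous non-decreasing function $b:[0,T]\to(-\infty,\log K]$ such that, for $t<T$, we have $V(t,x)=(K-e^x)^+$ if and only if $x\le b(t)$. Here $b(T)$ is defined by continuity.

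By a \emph{curve} we mean a continuous function $c:[0,T]\to(-\infty,\log K]$. Given a curve $c$ and a bounded Borel function $U$ on $[0,T]\times\R$, consider the equations
\begin{align}
U(t,x)&=V_e(t,x)+\E\Big(\int_t^Te^{-r(s-t)}k(s,x+X_{s-t})\,\I_{\{x+X_{s-t}<c(s)\}}\,\dd s\Big),\label{eq:sys1}\\
U(t,c(t))&=K-e^{c(t)},\label{eq:sys2}
\end{align}
where, for $x<c(s)$,
\[
k(s,x)=rK-\delta e^x-\int_{(c(s)-x,\infty)}\big[U(s,x+y)-K+e^{x+y}\big]\Pi(\dd y).
\]
We call $(U,c)$ a \emph{solution} if \eqref{eq:sys1} holds for all $(t,x)\in[0,T]\times\R$, with an absolutely convergent multiple integral, and \eqref{eq:sys2} holds for all $t\in[0,T)$. By Lamberton and Mikou (2013, Theorem 3.1), the pair $(V,b)$ is a solution. They integrate over all $y>0$, which gives the same term because $V(s,x)=K-e^x$ for $x\le b(s)$. The problem is whether there are other solutions.

It is convenient to measure space from the curve. Put $Z_s=X_s-c(s)$. Let $\P_{t,z}$ be the law of $\{z+Z_s-Z_t,s\ge t\}$, with the coordinate process again denoted by $Z$, and let
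\[
\zeta=\inf\{s\in[t,T]:Z_s\le0\},\qquad\inf\emptyset=\infty .
\]
Since $\P_{t,z}(Z_s=0)=0$ for $s>t$, the compensation formula shows that, almost surely, $Z$ never jumps from the level zero. Define
\[
F(s,z)=e^{-rs}\big(\delta e^{c(s)+z}-rK\big),\qquad G(z)=e^{-rT}\big(e^{c(T)+z}-K\big)^+ .
\]
Both functions are non-decreasing in $z$, and $G=0$ on $(-\infty,0]$. For $x=c(t)+z$ we write
\[
w(t,z)=e^{-rt}\big(U(t,x)-K+e^x\big),\qquad v(t,z)=e^{-rt}\big(V(t,x)-K+e^x\big).
\]
Optional stopping for the martingale $e^{X_s-(r-\delta)s}$ gives
\begin{equation}\label{eq:v}
v(t,z)=\sup_{t\le\tau\le T}\E_{t,z}\Big(\int_t^\tau F(s,Z_s)\,\dd s+e^{-r\tau}\big(e^{c(\tau)+Z_\tau}-K\big)^+\Big).
\end{equation}
In particular $v$ is non-decreasing in $z$. Also $0\le v\le Ce^z$, because $K-e^x\le V\le K$. Let $U^c$ be the value of exercising at time $\zeta\wedge T$. The same calculation shows that $U^c$ corresponds to
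\begin{equation}\label{eq:wc}
w_c(t,z)=\E_{t,z}\Big(\int_t^{\zeta\wedge T}F(s,Z_s)\,\dd s+G(Z_T)\I_{\{\zeta>T\}}\Big),
\end{equation}
and that \eqref{eq:sys1}--\eqref{eq:sys2} are equivalent to
\begin{equation}\label{eq:sysw}
w(t,z)=\E_{t,z}\Big(G(Z_T)+\int_t^T\big[F(s,Z_s)\I_{\{Z_s>0\}}-Jw(s,Z_s)\big]\dd s\Big),\qquad w(t,0)=0,
\end{equation}
where
\[
Jw(s,z)=\I_{\{z<0\}}\int_{(-z,\infty)}w(s,z+y)\,\Pi(\dd y).
\]
Under $\P_{t,z}$, let $A_s$ be the event that the excursion in progress at time $s$ is positive and began without a jump, that is,
\[
A_s=\{\text{there is }g\in[t,s)\text{ with }Z_g=0\text{ and }Z>0\text{ on }(g,s]\}.
\]
The expected gain on such excursions is
\[
\mathcal R(t,z)=\E_{t,z}\Big(\int_t^TF(s,Z_s)\I_{A_s}\,\dd s+G(Z_T)\I_{A_T}\Big).
\]
The following lemma shows that the system only constrains this quantity.

\begin{lemma}\label{lem:reduce}
The pair $(U,c)$ is a solution if and only if $U=U^c$ and $\mathcal R(t,z)=0$ for all $(t,z)\in[0,T]\times\R$.
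\end{lemma}

\begin{proof}
We first show that, for every curve,
\begin{equation}\label{eq:lastexit}
\E_{t,z}\Big(G(Z_T)+\int_t^TF(s,Z_s)\I_{\{Z_s>0\}}\dd s\Big)
=w_c(t,z)+\E_{t,z}\Big(\int_t^TJw_c(s,Z_s)\,\dd s\Big)+\mathcal R(t,z).
\end{equation}
On $\{Z_s>0\}$, either $\zeta>s$, or the time $g=\sup\{q\in[t,s]:Z_q\le0\}$ is defined and $Z_g\ge0$. If $Z_g=0$, then $A_s$ occurs. If $Z_g>0$, then almost surely $Z_{g-}<0$. The first two cases contribute $w_c$ and $\mathcal R$ to the left-hand side. In the third case, $s$ belongs to a positive excursion that starts with a jump across zero, and these excursions occupy disjoint time intervals. By the strong Markov property at the jump times and the compensation formula, their contribution is
\[
\E_{t,z}\Big(\sum_{t<g\le T}\I_{\{Z_{g-}<0<Z_g\}}w_c(g,Z_g)\Big)=\E_{t,z}\Big(\int_t^TJw_c(s,Z_s)\,\dd s\Big).
\]
The same calculation with $|F|$ in place of $F$ shows that all the integrals converge absolutely. This proves \eqref{eq:lastexit}. Since $w_c(t,0)=0$, it follows that $(U^c,c)$ is a solution if and only if $\mathcal R\equiv0$.

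It remains to show that any solution has $w=w_c$. Here we follow Baurdoux and Pedraza (2021). By \eqref{eq:sysw} and the strong Markov property, for each stopping time $\tau\in[t,T]$,
\begin{equation}\label{eq:markovw}
w(t,z)=\E_{t,z}\Big(w(\tau,Z_\tau)+\int_t^\tau\big[F(s,Z_s)\I_{\{Z_s>0\}}-Jw(s,Z_s)\big]\dd s\Big).
\end{equation}
For $z<0$, take $\tau=\inf\{s\ge t:Z_s\ge0\}\wedge T$. As $w(\cdot,0)=0$ and $w(T,\cdot)=G$, the term $w(\tau,Z_\tau)$ vanishes unless $Z$ jumps across zero at $\tau$. By the compensation formula its mean is $\E_{t,z}(\int_t^\tau Jw(s,Z_s)\dd s)$. Hence $w(t,z)=0$. For $z>0$, the choice $\tau=\zeta\wedge T$ in \eqref{eq:markovw} now gives $w(t,z)=w_c(t,z)$.
\end{proof}

\begin{rem}\label{rem:general}
The proof of \eqref{eq:lastexit} does not use the form of $F$ and $G$. It applies on any horizon to bounded Borel functions $F$ and $G$, provided that $G=0$ on $(-\infty,0]$.
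\end{rem}

To cover curves of unbounded variation we use the following condition:
\begin{equation}\label{eq:H}
\liminf_{|\xi|\to\infty}\frac{\operatorname{Re}\Psi(\xi)}{|\xi|^\alpha}>0\quad\text{and}\quad\int_{(0,1)}y^\alpha\,\Pi(\dd y)<\infty\qquad\text{for some }\alpha\in(1,2].
\end{equation}
It holds with $\alpha=2$ whenever $\sigma>0$. We can now state the main result.

\begin{thm}\label{thm:main}
\begin{itemize}
\item[(i)] Suppose that $X$ has infinite variation and creeps upwards. Then $(V,b)$ is the only solution whose curve has bounded variation on compact subintervals of $[0,T)$.
\item[(ii)] Suppose that $X$ has infinite variation, and that either \eqref{eq:H} holds or $\int_{(0,1)}y\,\Pi(\dd y)<\infty$. Then $(V,b)$ is the only solution. In particular, this is so whenever $\sigma>0$.
\item[(iii)] Suppose either that $X$ has infinite variation, does not creep upwards and $L\in\R$, or that $X$ has finite variation and $L>\mathsf d$. Then $(U^c,c)$ is a solution for every affine curve $c$ of slope $L$. If $X_t$ has a density for each $t>0$, it is a solution for every curve such that $c(t)-Lt$ is non-decreasing.
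\end{itemize}
Consequently, the solution is unique among curves of locally bounded variation, or among non-decreasing curves, if and only if $X$ has infinite variation and creeps upwards.
\end{thm}

\begin{rem}
Some creeping processes of infinite variation satisfy neither hypothesis in (ii), for instance certain processes whose jumps in both directions have index one. For these we do not exclude solutions whose curve has unbounded variation.
\end{rem}

The proof is divided into a number of lemmas, which make up the next section.

\section{Solution to the uniqueness problem}\label{sec:sol}

We first construct a measure that records when excursions begin without a jump. Then we decide when it vanishes and when it charges every interval. Up to Lemma \ref{lem:rough}, $c$ may be any continuous function and the horizon is arbitrary.

For $0\le q\le s\le T$, define
\[
m_s(q)=\inf_{u\in[q,s]}Z_u,\qquad Y_{q,s}=Z_s-m_s(q).
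\]
The function $m_s$ is non-decreasing and right-continuous, and $m_s(q-)=\min(Z_{q-},m_s(q))$. Let $\ell_s$ be the continuous part of the Stieltjes measure $\dd m_s$ on $[0,s]$, extended by zero beyond $s$, and put
\[
\lambda_s(B)=\E(\ell_s(B)).
\]
Both $Y$ and $\ell_s$ depend only on the increments of $Z$.

We record some elementary properties. For Borel $B\subset[0,s]$ and $\Gamma\ge0$,
\begin{equation}\label{eq:cov}
\int_B\Gamma(m_s(q))\,\ell_s(\dd q)=\int_{m_s(B)}\Gamma(a)\,\dd a .
\end{equation}
Every level set of $m_s$ is $\ell_s$-null, so $Y_{q,s}>0$ for $\ell_s$-almost every $q$. If $Z_q>m_s(q)$, then $m_s$ is constant to the right of $q$. Hence $\ell_s$ is carried by $\{q:Z_q=m_s(q)\}$. Finally, \eqref{eq:cov} gives $\int e^{Y_{q,s}}\ell_s(\dd q)\le e^{Y_{0,s}}$, while duality and \eqref{eq:expmom} give
\begin{equation}\label{eq:dom}
\sup_{s\le T}\E\big(e^{Y_{0,s}}\big)<\infty .
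\end{equation}
These bounds justify our uses of Fubini's theorem and dominated convergence.

\begin{lemma}\label{lem:ell}
Let $\Gamma$ be a non-negative Borel function, of one or two variables as appropriate.
\begin{itemize}
\item[(a)] For $t\le s$,
\[
\int_\R\E_{t,z}\big(\Gamma(Z_s)\I_{A_s}\big)\dd z=\E\Big(\int_{(t,s]}\Gamma(Y_{q,s})\,\ell_s(\dd q)\Big).
\]
\item[(b)] For $s\le s'$ and Borel $B\subset[0,s]$,
\[
\E\Big(\int_B\Gamma(Y_{q,s},Y_{q,s'})\,\ell_{s'}(\dd q)\Big)
=\E\Big(\int_B\E_{s,Y_{q,s}}\big(\Gamma(Z_s,Z_{s'})\I_{\{\zeta>s'\}}\big)\,\ell_s(\dd q)\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Realise $\P_{t,z}$ by the path $Z-a$, where $a=Z_t-z$. For this path, $A_s$ says that $Z_g=a$ and $Z>a$ on $(g,s]$ for some $g\in[t,s)$. This implies $a=m_s(g)$. Conversely, suppose that $a=m_s(g)$ with $g\in[t,s)$, and that $a$ is not one of the countably many values taken by $m_s$ on an interval. Then $Z_g=a$, and $Z_u\ge m_s(u)>a$ for $u\in(g,s]$. So, up to a countable set, $A_s$ occurs exactly for $a\in m_s([t,s))$. The position at time $s$ is then $Z_s-a=Y_{g,s}$. Integrating in $a$ and using \eqref{eq:cov} gives the claim.

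(b) For $q\le s$ we have $m_{s'}(q)=\min(m_s(q),m_{s'}(s))$. Therefore, on $[0,s]$,
\[
\ell_{s'}(\dd q)=\I_{\{m_s(q)<m_{s'}(s)\}}\,\ell_s(\dd q).
\]
Where the indicator equals one, $Y_{q,s'}=Y_{q,s}+Z_{s'}-Z_s$. Outside the $\ell_s$-null set $\{q:m_s(q)=m_{s'}(s)\}$, the indicator equals one exactly when $Y_{q,s}+Z_u-Z_s>0$ for all $u\in[s,s']$. We conclude by conditioning on the path up to time $s$.
\end{proof}

\begin{lemma}\label{lem:support}
Let $X$ have infinite variation and let $z>0$. Then $\inf_{t\le T}\P_{t,z}(\zeta>T)>0$, and $\P_{t,z}(\zeta>T,\,Z_T>a)>0$ for all $t<T$ and $a\in\R$. Consequently $\lambda_s$ and $\lambda_T$ have the same null sets in $[0,s]$.
\end{lemma}

\begin{proof}
Let $L\in\R$. By (F1), there is $\varepsilon>0$ such that, with positive probability, $X_u-Lu$ exceeds $\varepsilon$ before it falls below $-z/4$. By the strong Markov property, the same holds with any level in place of $\varepsilon$. From a sufficiently high level, the process stays positive for a further time $T$ with positive probability. Thus
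\[
\P(X_u>Lu-z/2\text{ for all }u\le T)>0 .
\]
By uniform continuity, there is $L_0$ such that $c(s)-c(t)\le z/2+L_0(s-t)$ for all $t\le s\le T$. Taking $L\ge L_0$, we find that $Z_s>(L-L_0)(s-t)$ on $[t,T]$ with a $\P_{t,z}$-probability that is bounded below in $t$. This gives the first two claims. The last follows from Lemma \ref{lem:ell}(b) with $\Gamma=1$.
\end{proof}

Next we compare two curves. Primes denote the objects associated with the second one.

\begin{lemma}\label{lem:compare}
Let $c$ and $c'$ be continuous, and let $B\subset[0,s]$ be Borel. If $c(u)-c(q)\le c'(u)-c'(q)$ for all $q\in B$ and $u\in[q,s]$, then $\lambda_s(B)\ge\lambda_s'(B)$.
\end{lemma}

\begin{proof}
Let $B_0=\{q\in B:Z'_q=m'_s(q)\}$. For $q\in B_0$ and $u\in[q,s]$ we have $Z_u-Z_q\ge Z'_u-Z'_q\ge0$, so $m_s(q)=Z_q$. Hence, for $q<u$ in $B_0$,
\[
0\le m_s'(u)-m_s'(q)\le m_s(u)-m_s(q).
\]
Thus $m'_s(B_0)$ is the image of $m_s(B_0)$ under a $1$-Lipschitz map. By \eqref{eq:cov},
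\[
\ell'_s(B)=\ell_s'(B_0)=|m_s'(B_0)|\le|m_s(B_0)|\le\ell_s(B).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bv}
\begin{itemize}
\item[(a)] If $c$ is affine with slope $L$ and $X_t-Lt$ does not creep upwards, then $\lambda_s=0$ for all $s$.
\item[(b)] If $X$ has infinite variation and creeps upwards, and $c$ has bounded variation on compact subintervals of $[0,T)$, then $\lambda_T$ charges every interval.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $c$ is affine with slope $L$. Let $\mu(\dd u)$ be the mean of the continuous part of the Stieltjes measure of $u\mapsto\sup_{q\le u}(X_q-Lq)$. By duality, $\lambda_s(B)=\mu(s-B)$ for $B\subset[0,s]$. The total mass of the continuous part is the Lebesgue measure of the range of the supremum. Up to a countable set, this range consists of the levels over which $X_t-Lt$ creeps. So $\mu\ne0$ if and only if $X_t-Lt$ creeps upwards. This proves (a).

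Now let $X$ be as in (b), with $c$ still affine. By (F2), $\mu\neq0$. Lemma \ref{lem:support}, applied with horizon $s+h$, shows that for Borel $A\subset[0,s]$ and $h\ge0$ we have $\mu(A)=0$ if and only if $\mu(A+h)=0$. In particular $\mu((s,\infty))>0$ for every $s$. If $A\subset[0,s]$ and $\mu(A)=0$, then
\[
0=\int_0^\infty\mu(A+h)\,\dd h\ge|A|\,\mu((s,\infty)).
\]
Hence, for affine $c$, the measure $\lambda_s$ charges every subset of $[0,s]$ of positive Lebesgue measure.

Finally, let $c$ be as in (b) and let $I=[t,s]\subset[0,T)$ with $t<s$. Since $c$ is differentiable almost everywhere, the closed set
\[
B=\{q\in I:c(u)-c(q)\le L(u-q)\text{ for all }u\in[q,s]\}
\]
has positive Lebesgue measure for some $L$. Lemma \ref{lem:compare} with $c'(u)=Lu$ gives $\lambda_s(B)>0$. Lemma \ref{lem:support} then gives $\lambda_T(I)>0$.
\end{proof}

For an arbitrary continuous curve no such comparison is available, and we argue by contradiction.

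\begin{lemma}\label{lem:rough}
Under the hypotheses of Theorem \ref{thm:main}(ii), the measure $\lambda_T$ charges every interval, for every continuous $c$.
\end{lemma}

\begin{proof}
Suppose that $\lambda_T(I)=0$ for a compact interval $I$ of positive length. By Lemma \ref{lem:support}, $\lambda_s(I)=0$ for all $s$.

Assume first that $\int_{(0,1)}y\,\Pi(\dd y)<\infty$, and let $S_t$ be the sum of the positive jumps of $X$ up to time $t$. A jump of $m_s$ at $u$ is at most $(\Delta X_u)^+$. So, almost surely, for all rational $q<s$ in $I$,
\[
Z_s-Z_q\le Y_{q,s}\le S_s-S_q .
\]
Thus $Z-S$ is non-increasing in the interior of $I$, and $X-c$ has finite variation there. The same is then true of the difference of two independent copies of $X$. This is impossible, because that difference is a L\'evy process of infinite variation.

Assume now \eqref{eq:H}. By Fourier inversion, for $0<u\le1$ the variable $X_u$ has a smooth density $g_u$ with
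\begin{equation}\label{eq:dens}
\|g_u\|_\infty\le Cu^{-1/\alpha},\qquad\|g_u''\|_\infty\le Cu^{-3/\alpha}.
\end{equation}
Let $[t_0,s]\subset I$ have length $\theta\le1$, and put $h=\theta^{1/\alpha}$. For $t\in[t_0,s]$ define
\[
p(t,z)=\P_{t,z}(\zeta>s),\qquad\kappa(t)=\int_\R Jp(t,z)\,\dd z=\int_0^\infty p(t,a)\,\overline\Pi(a)\,\dd a .
\]
By Lemma \ref{lem:ell}(a), $\P_{t,z}(A_s)=0$ for almost every $z$. So Remark \ref{rem:general}, with $F=0$ and $G=\I_{(0,\infty)}$, gives for almost every $z$
\begin{equation}\label{eq:p}
p(t,z)=\P_{t,z}(Z_s>0)-\int_t^s\!\int_\R Jp(q,y)\,g_{q-t}\big(y-z+c(q)-c(t)\big)\,\dd y\,\dd q .
\end{equation}
The set of starting points $z$ for which $\zeta\le s$ and $Z_s>0$ has Lebesgue measure $Y_{t,s}$. Integrating \eqref{eq:p} in $z$ therefore yields
\[
\mathcal K:=\int_{t_0}^s\kappa(q)\,\dd q=\E(Y_{t_0,s})<\infty .
\]

Given $a>0$, choose $z\in(-a,0)$ such that \eqref{eq:p} holds at $z$ and at $z\pm2a$. Since $p(t,\cdot)$ is non-decreasing and vanishes on $(-\infty,0]$,
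\[
p(t,a)\le p(t,z+2a)-2p(t,z)+p(t,z-2a).
\]
We take this second difference in \eqref{eq:p} and use \eqref{eq:dens}. This gives
\[
p(t,a)\le C\min\big(1,a(s-t)^{-1/\alpha}\big)+C\int_t^s\min\big((q-t)^{-1/\alpha},a^2(q-t)^{-3/\alpha}\big)\kappa(q)\,\dd q .
\]
As $1<\alpha\le2$, we have
\begin{align*}
\int_0^\theta\min(1,au^{-1/\alpha})\,\dd u&\le Ch(a\wedge h)^{\alpha-1},\\
\int_0^\theta\min(u^{-1/\alpha},a^2u^{-3/\alpha})\,\dd u&\le C(a\wedge h)^{\alpha-1}.
\end{align*}
Integrating the bound on $p(t,a)$ against $\overline\Pi(a)\,\dd a\,\dd t$, we obtain
\[
\mathcal K\le\varepsilon(h)(h+\mathcal K),\qquad\text{where}\quad\varepsilon(h)=C\int_0^\infty(a\wedge h)^{\alpha-1}\overline\Pi(a)\,\dd a .
\]
By \eqref{eq:H}, $\int_0^1a^{\alpha-1}\overline\Pi(a)\dd a<\infty$, and $\int_1^\infty\overline\Pi(a)\dd a<\infty$ because $\E(e^{X_1})<\infty$. So $\varepsilon(h)\to0$ as $h\to0$. Hence $\E(Y_{t_0,s})=o(h)$, uniformly in the position of $[t_0,s]$ within $I$.

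For a lower bound, divide $I$ into intervals of equal length $\theta$. On at least one of them $c(s)-c(t_0)\le L\theta$, where $L$ is the average slope of $c$ over $I$. On that interval, $\E(Y_{t_0,s})\ge\E((X_\theta-L\theta)^+)$. Let $X'$ be $X$ with its jumps below $-1$ removed. It also satisfies \eqref{eq:H}, so $X'_\theta$ has a density bounded by $C/h$, and $\E|X'_\theta-L\theta|\ge h/(4C)$. Moreover $\E(X_\theta')=O(\theta)=o(h)$. Therefore
\[
\E\big((X_\theta-L\theta)^+\big)\ge e^{-\theta\Pi((-\infty,-1))}\,\E\big((X'_\theta-L\theta)^+\big)\ge\frac{h}{8C}-o(h).
\]
For small $\theta$ this contradicts the upper bound.
\end{proof}

We can now deal with the models in which uniqueness fails.

\begin{lemma}\label{lem:nonunique}
Part (iii) of Theorem \ref{thm:main} holds.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:reduce}, it suffices to show that $\P_{t,z}(A_s)=0$ for all $t<s$ and all $z$. By (F1) and (F2), the process $X_t-Lt$ does not creep upwards and enters $(-\infty,0)$ immediately.

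Let $c$ be affine with slope $L$, and extend it to $[0,\infty)$. Then $Z$ is a L\'evy process, up to its starting point. Let $\mathcal E$ be the event that $Z_g=0$ and $Z>0$ on $(g,g+\varepsilon)$ for some $g\ge0$ and $\varepsilon>0$. It is the union of the events $A_s$ over rational $s$. So Lemmas \ref{lem:ell}(a) and \ref{lem:bv}(a) give $\P_{0,z}(\mathcal E)=0$ for almost every $z$. By the strong Markov property,
\[
\P_{0,z}(\mathcal E)=\P_{0,z}(Z_u=0\text{ for some }u\ge0)\,\P_{0,0}(\mathcal E).
\]
Suppose that $\P_{0,0}(\mathcal E)>0$. The time $g$ cannot be zero, because $Z$ enters $(-\infty,0)$ immediately. Thus $Z$ returns to zero with positive probability. By (F3), the first factor is then positive on a half-line, which is a contradiction. Hence $\P_{0,z}(\mathcal E)=0$ for every $z$, and the claim follows by homogeneity in time.

Now suppose that $X_t$ has a density for each $t>0$ and that $c(t)-Lt$ is non-decreasing. Comparison with the affine case, by Lemma \ref{lem:compare}, gives $\lambda_s=0$. So, for each $q<s$, we have $\P_{q,y}(A_s)=0$ for almost every $y$. For $t<q<s$, the Markov property yields
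\[
\P_{t,z}(A_s\cap\{g\ge q\})=\E_{t,z}\big(\P_{q,Z_q}(A_s)\big)=0 .
\]
Finally, $g=t$ has probability zero, since $Z_u-Z_t\le X_u-X_t-L(u-t)$ and the right-hand side takes negative values immediately.
\end{proof}

In view of Lemmas \ref{lem:bv}(b) and \ref{lem:rough}, parts (i) and (ii) of Theorem \ref{thm:main} are consequences of the next result.

\begin{thm}\label{thm:rigid}
Let $X$ have infinite variation, and let $(U,c)$ be a solution such that $\lambda_T$ charges every subinterval of $[0,T]$. Then $c=b$ and $U=V$.
\end{thm}

\subsection{Proof of Theorem \ref{thm:rigid}}\label{sec:proof}

Throughout this subsection $(U,c)$ is as in Theorem \ref{thm:rigid}. By Lemma \ref{lem:reduce}, $w=w_c$ and $\mathcal R\equiv0$. We first turn the second condition into a form of Hopf's boundary lemma. We then use it twice, once for each inequality between $c$ and $b$.

\begin{lemma}\label{lem:hopf}
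Let $B\subset[0,T)$ be compact, and let $\Gamma$ be continuous on $[0,\infty)^2$ with $|\Gamma(z,y)|\le Ce^y$. If
\[
w(t,z)\ge\E_{t,z}\big(\Gamma(z,Z_T)\I_{\{\zeta>T\}}\big)\qquad\text{for all }t\in B\text{ and }z>0,
\]
then
\[
\E\Big(\int_B\Gamma(0,Y_{q,T})\,\ell_T(\dd q)\Big)\le0 .
\]
The statement remains true when both inequalities are reversed.
\end{lemma}

\begin{proof}
Define a finite signed measure without atoms on $[0,T]$ by
\[
N(\dd q)=\E\Big(\int_0^TF(s,Y_{q,s})\,\ell_s(\dd q)\,\dd s+G(Y_{q,T})\,\ell_T(\dd q)\Big).
\]
By Lemma \ref{lem:ell}(a), $N((t,T])=\int_\R\mathcal R(t,z)\,\dd z=0$ for all $t$. Hence $N=0$.

Fix $n$, and let $B_j=B\cap((j-1)T/n,jT/n]$. When $B_j$ is non-empty, put $s_j=\max B_j$, and set $s^n(q)=s_j$ for $q\in B_j$. We apply Lemma \ref{lem:ell}(b) at time $s_j$ to the terms of $N(B_j)$ with $s>s_j$, and to the terminal term. By \eqref{eq:wc}, this gives
\[
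0=\E\Big(\int_0^{s_j}\!\int_{B_j}F(s,Y_{q,s})\,\ell_s(\dd q)\,\dd s\Big)+\E\Big(\int_{B_j}w(s_j,Y_{q,s_j})\,\ell_{s_j}(\dd q)\Big).
\]
Since $s_j\in B$, the hypothesis and Lemma \ref{lem:ell}(b) bound the last term from below by $\E(\int_{B_j}\Gamma(Y_{q,s_j},Y_{q,T})\ell_T(\dd q))$. Summing over $j$, we get
\[
0\ge\E\Big(\int_0^T\!\int_B\I_{\{s\le s^n(q)\}}F(s,Y_{q,s})\,\ell_s(\dd q)\,\dd s\Big)+\E\Big(\int_B\Gamma(Y_{q,s^n(q)},Y_{q,T})\,\ell_T(\dd q)\Big).
\]
Let $n\to\infty$. We have $q\le s^n(q)\le q+T/n$, and $\ell_s$ is carried by $[0,s)$. So the first term tends to zero by dominated convergence. By right-continuity, $Y_{q,s^n(q)}\to0$, and the claim follows. The reversed statement is proved in the same way.
\end{proof}

\begin{lemma}\label{lem:cgeb}
We have $c\ge b$ on $[0,T)$.
\end{lemma}

\begin{proof}
Otherwise there are $h>0$ and a compact interval $B\subset[0,T)$ of positive length on which $c+2h\le b$. Let $t\in B$ and $z>0$. In problem \eqref{eq:v} started from $z+h$, use the time $\zeta\wedge T$ of the path started from $z$. Since $F$ is non-decreasing,
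\begin{equation}\label{eq:shift}
v(t,z+h)\ge w(t,z)+\E_{t,z}\big([G(Z_T+h)-G(Z_T)]\I_{\{\zeta>T\}}\big).
\end{equation}
The left-hand side vanishes for $z\le h$. For $z>h$ it is at most $Ce^z$, while
\[
\E_{t,z}\big(e^{Z_T}\I_{\{\zeta>T\}}\big)\ge e^{z-h}\,\P_{t,h}(\zeta>T).
\]
By Lemma \ref{lem:support}, there is therefore a constant $C_1$ such that
\[
v(t,z+h)\le C_1(z\wedge h)\,\E_{t,z}\big(e^{Z_T}\I_{\{\zeta>T\}}\big)\qquad\text{for all }t\in B\text{ and }z>0.
\]
Together with \eqref{eq:shift}, this shows that the reversed form of Lemma \ref{lem:hopf} applies to
\[
\Gamma(z,y)=C_1(z\wedge h)e^y-[G(y+h)-G(y)].
\]
We obtain
\[
\E\Big(\int_B[G(Y_{q,T}+h)-G(Y_{q,T})]\,\ell_T(\dd q)\Big)\le0 .
\]
However, $G(y+h)-G(y)$ is non-negative, and is positive for large $y$. Put $s=\max B<T$. Since $\lambda_s(B)>0$, Lemmas \ref{lem:ell}(b) and \ref{lem:support} show that the left-hand side is strictly positive. This is a contradiction.
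\end{proof}

The other inequality is harder, because we know the sign of neither $w$ nor $k$. We use the process reflected at the curve, as in Kruse and Strack (2019). For $z\ge0$, put
\[
Y^z_{t,s}=\max(Y_{t,s},\,z+Z_s-Z_t),\qquad R(t,z)=\E\Big(\int_t^TF(s,Y^z_{t,s})\,\dd s+G(Y^z_{t,T})\Big),
\]
and let $\rho(t)=R(t,0)$. Note that $Y^0=Y$ and $\rho(T)=0$. The function $R$ is non-decreasing in $z$. It is continuous in $t$ by \eqref{eq:dom}, since $Y^z_{t,s}\le z+Y_{0,s}$ and $X$ has no fixed times of discontinuity.

The process $Y^z_{t,\cdot}$ agrees with the path started from $z$ before time $\zeta$, and with $Y_{\zeta,\cdot}$ from then on. The strong Markov property therefore gives
\begin{equation}\label{eq:R}
R(t,z)=w(t,z)+\E_{t,z}\big(\rho(\zeta)\I_{\{\zeta\le T\}}\big).
\end{equation}

\begin{lemma}\label{lem:drho}
There are a lower semicontinuous integrable function $H:[0,T]\to(-\infty,\infty]$ and a finite positive measure $\Lambda$, absolutely continuous with respect to $\lambda_T$, such that
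\[
\rho(t)=\int_t^TH(q)\,\dd q+\Lambda((t,T]),\qquad t\in[0,T].
\]
\end{lemma}

\begin{proof}
For fixed $s$, the function $q\mapsto Y_{q,s}$ is non-increasing and vanishes at $q=s$. It jumps only when $\Delta X_q>0$, and then $Y_{q-,s}=Y_{q,s}^{\Delta X_q}$. By \eqref{eq:cov},
\[
F(s,Y_{t,s})=F(s,0)+\int_{(t,s]}\partial_zF(s,Y_{q,s})\,\ell_s(\dd q)+\sum_{\substack{t<q\le s\\ \Delta X_q>0}}\big[F(s,Y_{q,s}^{\Delta X_q})-F(s,Y_{q,s})\big].
\]
Each term of the sum is a function of the jump at $q$ and of the increments after $q$. By the strong Markov property and the compensation formula, the sum has mean
\[
\int_t^s\!\int_{(0,\infty)}\E\big(F(s,Y^y_{q,s})-F(s,Y_{q,s})\big)\,\Pi(\dd y)\,\dd q .
\]
The same formulas hold for $G$ at $s=T$, with $G'$ the right derivative. Integrating in $s$ and adding the terminal term, we obtain the stated identity with
\begin{align*}
H(q)&=F(q,0)+\int_{(0,\infty)}[R(q,y)-R(q,0)]\,\Pi(\dd y),\\
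\Lambda(\dd q)&=\E\Big(\int_0^T\partial_zF(s,Y_{q,s})\,\ell_s(\dd q)\,\dd s+G'(Y_{q,T})\,\ell_T(\dd q)\Big).
\end{align*}
All terms are non-negative apart from the bounded term $F(q,0)$. Since $\rho(0)$ is finite, $H$ is integrable and $\Lambda$ is finite. Fatou's lemma and the continuity of $R(\cdot,y)$ show that $H$ is lower semicontinuous. Absolute continuity follows from the last assertion of Lemma \ref{lem:support}.
\end{proof}

\begin{lemma}\label{lem:rho}
We have $\rho\le0$ on $[0,T]$.
\end{lemma}

\begin{proof}
Suppose that $\max\rho=2\varepsilon>0$. Consider the compact subset of $[0,T)$ given by
\[
B=\{t:\rho(t)\ge\varepsilon\text{ and }\rho(t)\ge\rho(s)\text{ for all }s\in[t,T]\}.
\]
For $t\in B$ and $z>0$, equation \eqref{eq:R} and the inequality $R(t,z)\ge\rho(t)$ give
\[
w(t,z)\ge\rho(t)-\rho(t)\,\P_{t,z}(\zeta\le T)\ge\varepsilon\,\P_{t,z}(\zeta>T).
\]
Lemma \ref{lem:hopf} with $\Gamma=\varepsilon$ shows that $\lambda_T(B)=0$. Hence $\Lambda(B)=0$ as well.

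For each $a\in[\varepsilon,2\varepsilon]$, the last time at which $\rho$ equals $a$ belongs to $B$, because $\rho$ is continuous and $\rho(T)=0$. It follows that $\rho(\min B)=2\varepsilon$ and $\rho(\max B)=\varepsilon$. It also follows that $\rho$ takes the same value at the two ends of each component of $[\min B,\max B]\setminus B$. By Lemma \ref{lem:drho},
\[
\varepsilon=\int_BH(q)\,\dd q+\Lambda(B)=\int_BH(q)\,\dd q .
\]
So there is $t_1\in B$ with $t_1>0$ and $H(t_1)>0$. By lower semicontinuity, $H>0$ on an interval $[t_0,t_1]$ with $t_0<t_1$. As $\Lambda\ge0$, the function $\rho$ decreases on this interval, which is therefore contained in $B$. But $\lambda_T$ charges every interval and $\lambda_T(B)=0$. This is a contradiction.
\end{proof}

The last lemma completes the proof of Theorem \ref{thm:rigid}, and with it that of Theorem \ref{thm:main}.

\begin{lemma}
We have $c=b$ and $U=V$.
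\end{lemma}

\begin{proof}
By the general theory of optimal stopping (Peskir and Shiryaev, 2006, Section 2), the process $v(s,Z_s)+\int_t^sF(u,Z_u)\dd u$ is a martingale up to the first entry into the exercise region. By Lemma \ref{lem:cgeb}, the time $\zeta\wedge T$ occurs no later than this. Hence
\begin{equation}\label{eq:mart}
v(t,z)=\E_{t,z}\Big(\int_t^{\zeta\wedge T}F(s,Z_s)\,\dd s+v(\zeta\wedge T,Z_{\zeta\wedge T})\Big).
\end{equation}
Fix $t<T$ and $\varepsilon>0$. Let $\widetilde Z$ start from $\varepsilon$ at time $t$, move with the increments of $Z$, and be reset to $\varepsilon$ whenever it would be non-positive. Denote the reset times by $\zeta_1<\zeta_2<\cdots$. Between two resets $Z$ decreases by at least $\varepsilon$, so only finitely many lie in $[t,T]$. Moreover $0<\widetilde Z_s\le\varepsilon+Y_{t,s}$.

A reset does not decrease $v$, because $v$ is non-decreasing in $z$. Applying \eqref{eq:mart} $n$ times, we find
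\[
v(t,\varepsilon)\le\E\Big(\int_t^{\zeta_n\wedge T}F(s,\widetilde Z_s)\,\dd s+v(\zeta_n\wedge T,\widetilde Z_{\zeta_n\wedge T})\Big).
\]
We let $n\to\infty$ and use that $v(T,\cdot)=G$. By \eqref{eq:dom} and the monotonicity of $F$ and $G$,
\[
v(t,0)\le v(t,\varepsilon)\le\E\Big(\int_t^TF(s,\varepsilon+Y_{t,s})\,\dd s+G(\varepsilon+Y_{t,T})\Big).
\]
Letting $\varepsilon\downarrow0$ and using Lemma \ref{lem:rho}, we obtain $v(t,0)\le\rho(t)\le0$. Thus $V(t,c(t))=K-e^{c(t)}$, which means that $c(t)\le b(t)$. Together with Lemma \ref{lem:cgeb} and continuity at $T$, this gives $c=b$. Finally, $U=U^b=V$ by Lemma \ref{lem:reduce}, since $(V,b)$ is also a solution.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Jump diffusions and spectrally negative processes}

Suppose that $\sigma>0$. By Theorem \ref{thm:main}(ii), equations \eqref{eq:sys1}--\eqref{eq:sys2} have exactly one solution, for any L\'evy measure. This covers the models of Merton and Kou, as well as a Brownian motion perturbed by jumps of infinite variation. For $\Pi=0$ and $\delta=0$ we recover the uniqueness theorem of Peskir (2005), for curves that are positive on $[0,T]$ in the price scale.

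Suppose next that $X$ is spectrally negative. The jump term in $k$ then vanishes, and the system reduces to the single equation
\[
K-e^{c(t)}=V_e(t,c(t))+\int_t^Te^{-r(s-t)}\,\E\Big(\big(rK-\delta e^{c(t)+X_{s-t}}\big)\I_{\{c(t)+X_{s-t}<c(s)\}}\Big)\dd s .
\]
By parts (ii) and (iii) of Theorem \ref{thm:main}, this equation determines $b$ among all curves if and only if $X$ has infinite variation.

\subsection{Tempered stable and normal inverse Gaussian processes}

Let $\sigma=0$ and
\[
\Pi(\dd y)=C_+\frac{e^{-M_+y}}{y^{1+\alpha_+}}\I_{\{y>0\}}\,\dd y+C_-\frac{e^{-M_-|y|}}{|y|^{1+\alpha_-}}\I_{\{y<0\}}\,\dd y,
\]
where $C_\pm>0$, $M_+>1$, $M_->0$ and $\alpha_\pm\in[0,2)$. For this family the answer is complete in the class of all curves.

\begin{cor}
In this model the solution of \eqref{eq:sys1}--\eqref{eq:sys2} is unique if and only if $\alpha_-\ge1$ and $\alpha_+<\alpha_-$. If $\alpha_+\ge\max(1,\alpha_-)$, then $(U^c,c)$ is a solution for every non-decreasing curve $c$.
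\end{cor}

\begin{proof}
If $\alpha_->1$ and $\alpha_+<\alpha_-$, then \eqref{eq:H} holds with $\alpha=\alpha_-$. If $\alpha_+<\alpha_-=1$, then $X$ has infinite variation and $\int_{(0,1)}y\,\Pi(\dd y)<\infty$. In both cases Theorem \ref{thm:main}(ii) applies.

If both indices are less than one, $X$ has finite variation and Theorem \ref{thm:main}(iii) applies. The remaining case is $\alpha_+\ge\max(1,\alpha_-)$. Near zero, the numerator in \eqref{eq:vigon} is of order $x^{1-\alpha_+}$. The denominator is of order $x^{2-\alpha_-}$, $x\log(1/x)$ or $x$, according as $\alpha_->1$, $\alpha_-=1$ or $\alpha_-<1$. So the integrand is at least a constant multiple of $1/(x\log(1/x))$, and $X$ does not creep upwards. Since $\Pi$ is infinite and absolutely continuous, $X_t$ has a density (Sato, 1999, Theorem 27.7). Theorem \ref{thm:main}(iii) with $L=0$ completes the proof.
\end{proof}

The CGMY models have $\alpha_+=\alpha_-$, and the variance gamma model has $\alpha_\pm=0$. So uniqueness fails in all of them. The normal inverse Gaussian process has a L\'evy density of order $y^{-2}$ on both sides of zero. The calculation for $\alpha_\pm=1$ applies to it, and again every non-decreasing curve gives a solution.

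An explicit spurious solution, for the normal inverse Gaussian model and for the CGMY models of infinite variation, is given by $c\equiv\log K$. It corresponds to exercising as soon as the stock is at or below the strike. Its value $U^c$ equals $K-e^x$ for $x\le\log K$ and is non-negative elsewhere, so it even dominates the payoff. In these models, a method based on the early exercise equations must use further information to locate the boundary.

\begin{thebibliography}{99}
\bibitem{BE} Bank, P. and El Karoui, N. (2004). A stochastic representation theorem with applications to optimization and obstacle problems. \emph{Ann. Probab.} 32.
\bibitem{BP} Baurdoux, E. J. and Pedraza, J. M. (2021). Predicting the last zero before an exponential time of a spectrally negative L\'evy process. arXiv:2108.04480.
\bibitem{Bay} Bayraktar, E. (2009). A proof of the smoothness of the finite time horizon American put option for jump diffusions. \emph{SIAM J. Control Optim.} 48.
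\bibitem{CJM} Carr, P., Jarrow, R. and Myneni, R. (1992). Alternative characterizations of American put options. \emph{Math. Finance} 2.
\bibitem{CP} Chaumont, L. and Pellas, T. (2022). Creeping of L\'evy processes through curves. arXiv:2205.06865.
\bibitem{CZ} Chiarella, C. and Ziogas, A. (2009). American call options under jump-diffusion processes: a Fourier transform approach. \emph{Appl. Math. Finance} 16.
\bibitem{DPS} du Toit, J., Peskir, G. and Shiryaev, A. N. (2008). Predicting the last zero of Brownian motion with drift. \emph{Stochastics} 80.
\bibitem{Guk} Gukhal, C. R. (2001). Analytical valuation of American options on jump-diffusion processes. \emph{Math. Finance} 11.
\bibitem{Jac} Jacka, S. D. (1991). Optimal stopping and the American put. \emph{Math. Finance} 1.
\bibitem{KW} Karlsen, K. H. and Wallin, O. (2009). A semilinear equation for the American option in a general jump market. \emph{Interfaces Free Bound.} 11.
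\bibitem{Kes} Kesten, H. (1969). Hitting probabilities of single points for processes with stationary independent increments. \emph{Mem. Amer. Math. Soc.} 93.
\bibitem{Kim} Kim, I. J. (1990). The analytic valuation of American options. \emph{Rev. Financ. Stud.} 3.
\bibitem{KS} Kruse, T. and Strack, P. (2019). An inverse optimal stopping problem for diffusion processes. \emph{Math. Oper. Res.} 44.
\bibitem{Kyp} Kyprianou, A. E. (2014). \emph{Fluctuations of L\'evy Processes with Applications}, 2nd ed. Springer.
\bibitem{LM1} Lamberton, D. and Mikou, M. (2008). The critical price for the American put in an exponential L\'evy model. \emph{Finance Stoch.} 12.
\bibitem{LM2} Lamberton, D. and Mikou, M. (2013). Exercise boundary of the American put near maturity in an exponential L\'evy model. \emph{Finance Stoch.} 17. Theorem numbers refer to arXiv:1105.0284.
\bibitem{Mil} Millar, P. W. (1973). Exit properties of stochastic processes with stationary independent increments. \emph{Trans. Amer. Math. Soc.} 178.
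\bibitem{Myn} Myneni, R. (1992). The pricing of the American option. \emph{Ann. Appl. Probab.} 2.
\bibitem{Pes} Peskir, G. (2005). On the American option problem. \emph{Math. Finance} 15.
\bibitem{PS} Peskir, G. and Shiryaev, A. N. (2006). \emph{Optimal Stopping and Free-Boundary Problems}. Birkh\"auser.
\bibitem{Pha} Pham, H. (1997). Optimal stopping, free boundary, and American option in a jump-diffusion model. \emph{Appl. Math. Optim.} 35.
\bibitem{Rog} Rogozin, B. A. (1968). Local behavior of processes with independent increments. \emph{Theory Probab. Appl.} 13.
\bibitem{Sat} Sato, K. (1999). \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press.
\bibitem{Vig} Vigon, V. (2002). Votre L\'evy rampe-t-il? \emph{J. London Math. Soc.} 65.
\bibitem{YJB} Yang, C., Jiang, L. and Bian, B. (2006). Free boundary and American options in a jump-diffusion model. \emph{European J. Appl. Math.} 17.
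\end{thebibliography}

\end{document}
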